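\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\ft}{\mathfrak t}
\newcommand{\V}{\mathcal V}
\newcommand{\VD}{\mathcal V_{\mathcal D}}
\newcommand{\VN}{\mathcal V_{\mathcal N}}
\newcommand{\Obs}{\mathrm{Obs}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Tot}{Tot}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\title{Monopole Operators from the Boundary in\\ Abelian Holomorphic Topological Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the derived center of the boundary vertex algebras of holomorphically twisted $3d$ $\mathcal N=2$ theories with abelian gauge group, for arbitrary charges, Chern--Simons levels and polynomial superpotential. We treat the Dirichlet boundary condition and every Neumann boundary condition whose boundary fermions carry a faithful action of the gauge group. In all these cases the answer is one explicit complex of bulk local operators, containing every monopole sector. It quantizes the complex proposed by Zeng, and we show that the corrections to the differential can change the cohomology. As an application, we prove SQED/XYZ and toric mirror symmetry on the cohomology of local operators, in all spins and charges.
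\end{abstract}

\tableofcontents

\section{Introduction}

Every $3d$ $\mathcal N=2$ theory has a nilpotent supercharge. Its cohomology defines a theory on $\C\times\mathbb R$ that is holomorphic in the first factor and topological in the second \cite{ACMV,CDG}. The local operators of the twisted theory form a complex whose character is the superconformal index. In a gauge theory they include monopole operators, which are hard to control. A boundary condition, by contrast, supports a vertex algebra $\V$ that can often be written down at once.

Costello, Dimofte and Gaiotto \cite{CDG}, extending a proposal for $\mathcal N=4$ theories \cite{CG,CCG}, conjectured that a rich enough boundary condition determines the bulk:
\begin{equation}\label{conj}
H^\bullet(\Obs,Q)\;\cong\;\Ext^\bullet_{\V}(\V,\V).
\end{equation}
Zeng \cite{Z} proposed a bulk complex for abelian gauge theories and verified \eqref{conj} for Landau--Ginzburg models. Among gauge theories with matter he treated two Neumann examples, SQED and $U(1)_{-1/2}$ with a chiral. There the self-Ext came out as the bulk algebra of the \emph{mirror} theory. This reduced \eqref{conj} to mirror symmetry, which he checked at low spin. He also found a Neumann boundary condition for which \eqref{conj} fails, and suggested that conformality is what makes it work.

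In this paper we determine the right side of \eqref{conj} for all abelian theories with polynomial superpotential. The results are the following.
\begin{enumerate}
\item The self-Ext of the Dirichlet algebra, boundary monopoles included, is the cohomology of the explicit bulk complex \eqref{obs}--\eqref{Q} (Theorem \ref{thmD}).
\item The same holds for every Neumann algebra in which the gauge group acts faithfully on the boundary fermions. In fact the two algebras have equivalent module categories (Theorem \ref{thmN}). Faithfulness cannot be dropped.
\item Our complex has the operators of \cite{Z}, but the gauge field enters its differential through an exponential, whose first-order part is the classical differential. The difference matters. With the classical differential, \eqref{conj} is false for $U(1)_0$ with charges $(1,1,-2)$ (Proposition \ref{counter}).
\item For SQED the corrections can be conjugated away. We deduce that the SQED and XYZ complexes of \cite{Z} are quasi-isomorphic, as conjectured there. We also obtain toric mirror symmetry in every rank (Corollaries \ref{xyz} and \ref{toric}).
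\end{enumerate}
For $W=0$, Ext is the ordinary one. For $W\neq0$ it is Ext of the second kind, as is usual for matrix factorizations. With this convention we recover the Landau--Ginzburg results of \cite{Z}.

Several ideas come from earlier work. Abelian boundary monopoles were counted in \cite{DGP} and realized as spectral flows in \cite{BCDN,GP}. For topological twists of abelian $\mathcal N=4$ theories, Ballin, Creutzig, Dimofte and Niu \cite{BCDN} proved Morita equivalences by adding and removing self-dual lattices, and we use the same device. Self-extensions of affine vacuum modules were studied through relative Lie algebra cohomology by Frenkel and Teleman \cite{FT}. Line operators are expected to be equivariant sheaves, or matrix factorizations, on a loop space \cite{CDG,DNP}. Niu \cite{Niu} computed the local operators of $4d$ $\mathcal N=2$ theories from a category of this type.

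Section \ref{sec:rev} fixes notation and Section \ref{sec:bulk} defines the bulk complex. Section \ref{sec:bdy} describes the boundary algebras and their modules. Section \ref{sec:ext} contains the main theorems, and Section \ref{sec:ex} the examples and dualities. Three technical proofs are placed in the appendices.

\subsection{Future directions}

\paragraph{Non-abelian groups}
Our proof rests on an exact induction functor from $T[[z]]$ to $T((z))$. For non-abelian groups such exactness fails, and \eqref{conj} is not addressed here.

\paragraph{Monopole superpotentials}
The theories attached to triangulated three-manifolds \cite{DGG} have monopole operators in their superpotentials. The definitions of Section \ref{sec:curved} apply to any even central element of the boundary algebra. What is missing is an analogue of the formula \eqref{HW}.

\paragraph{Higher operations}
We compare cohomologies and module categories. We do not construct the $\lambda$-bracket or the raviolo vertex algebra structure of \cite{GW} on our complex.

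\section{Review of twisted abelian theories}\label{sec:rev}

In this section we list the data of the theory, following \cite{CDG,Z}. They are:
\begin{itemize}
\item a complex torus $T$, with cocharacter lattice $\Lambda$ and Lie algebra $\ft$;
\item weights $w_1,\dots,w_r\in\Lambda^*$, one for each chiral multiplet;
\item a $T$-invariant polynomial $W(\phi_1,\dots,\phi_r)$;
\item a symmetric form $k$ on $\Lambda$ such that $k+\frac12\sum_i w_i\otimes w_i$ is integral.
\end{itemize}
The twisted theory has even fields $\phi_i(z),b(z)$ and odd fields $\psi_i(z),c(z)$. The constant mode of $c$ is omitted, and one takes $T$-invariants instead. The classical differential is the derivation that kills $c$ and acts by
\begin{equation}\label{classical}
\phi_i\mapsto w_i(c)\phi_i,\qquad \psi_i\mapsto -w_i(c)\psi_i+\pa_iW,\qquad b\mapsto \kappa\,\pa c-\sum_i w_i\psi_i\phi_i ,
\end{equation}
where $\kappa$ is proportional to the level.

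A \emph{polarization} labels each chiral by N or D. We require the chirals that occur in $W$ to be labelled N. Put
\[
(a_i,\alpha_i,\rho_i)=\begin{cases}(\phi_i,\psi_i,w_i)&\text{for N},\\ (\psi_i,\phi_i,-w_i)&\text{for D},\end{cases}
\qquad
K=k-\tfrac12\sum_{\mathrm N}w_i\otimes w_i+\tfrac12\sum_{\mathrm D}w_i\otimes w_i .
\]
On a boundary, $a_i$ is the field that survives and $K$ is the effective level \cite{DGP}. The form $K$ is integral, and may be indefinite or degenerate.

Throughout, $\C[\cdots]$ is a free supercommutative algebra and $[\,,]$ is the supercommutator. We write $\oint f$ for the coefficient of $z^{-1}$ in $f$, and $f_+$, $f_-$ for the regular and polar parts of $f$.

\section{Bulk algebras}\label{sec:bulk}

In this section we define the bulk complex in a given polarization and compare it with the one in \cite{Z}. Independence of the polarization is proved in Section \ref{sec:flip}.

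\subsection{The complex of local operators}

Fix a monopole charge $m\in\Lambda$. Introduce variables $b^h_n$, linear in $h\in\ft$, for $n\ge1$, together with
\[
c(z)=\sum_{n\ge1}c_nz^n,\qquad a_i(z)=\sum_{l\ge\rho_i(m)}a_{i,l}z^l,\qquad \alpha_i(z)=\sum_{l\ge0}\alpha_{i,l}z^l .
\]
Here $c$ is $\ft$-valued. Let $v_m$ be a symbol of $T$-weight $K(m,-)$ and parity $K(m,m)$. We set
\begin{equation}\label{obs}
\Obs=\bigoplus_{m\in\Lambda}\Obs^m,\qquad \Obs^m=\big(\C[b_n,c_n,a_{i,l},\alpha_{i,l}]\,v_m\big)^T .
\end{equation}
Let $\beta_n$ be the $\ft$-valued derivative with respect to $b_n$, so that $\rho(\beta_n)\,b^h_l=\delta_{nl}\rho(h)$. Put
\begin{equation}\label{ahat}
\beta(z)=\sum_{n\ge1}\beta_nz^{-n},\qquad \hat a_i(z)=e^{-\rho_i(\beta(z))}a_i(z).
\end{equation}
Let $Q_\ft$ be the odd derivation $a_i\mapsto\rho_i(c)a_i$, $\alpha_i\mapsto-\rho_i(c)\alpha_i$. The differential is
\begin{equation}\label{Q}
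Q=Q_\ft+\sum_{n\ge1}nK(c_n,\beta_n)+\sum_i\oint\alpha_i(z)\hat a_i(z)+H_W .
\end{equation}
The last term involves only chirals labelled N:
\begin{equation}\label{HW}
\begin{gathered}
H_W=\int_0^1\!ds\oint\sum_i\eta_i\,(\pa_iW)(\hat\phi-su),\\
\eta_i(z)=\sum_{l\ge0}z^{-l-1}\frac{\pa}{\pa\psi_{i,l}},\qquad u_i=(\hat\phi_i)_--(w_i(c)\eta_i)_+ .
\end{gathered}
\end{equation}
All sums are finite on any given vector. That $Q^2=0$ is shown in Section \ref{sec:extD}. For trivial $T$ we have $u=0$, and $Q$ is the usual differential $\psi_i\mapsto\pa_iW$.

The variables $b_n,c_n$ have spin $n$. The spin of $v_m$ is $\frac12K(m,m)$ plus a linear function of $m$, and its R-charge and flavor charges are linear in $m$. These linear functions record background Chern--Simons levels. All isomorphisms below are homogeneous once they are matched.

The definition has a geometric motivation. A $T$-bundle on the formal bubble, two disks glued away from the origin, is given by a point of $T((z))/T[[z]]$. This space is not reduced. Its $m$-th component consists of the transition functions $z^me^{-\beta(z)}$, and $\C[b]v_m$ is the space of distributions on that component with values in the Chern--Simons line bundle. The third term of \eqref{Q} is the Koszul differential of the family of \v Cech complexes of the matter bundle. In \cite{Z} this family is replaced by its tangent complex at the reduced point.

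\subsection{Comparison with the classical complex}

Let $W=0$. Call a polarization \emph{adapted} to $m$ if $\rho_i(m)\ge0$ for all $i$. Then $v_m$ has weight $k(m,-)-\frac12\sum_i|w_i(m)|w_i$, and one field of each chiral vanishes to order $|w_i(m)|$. So $\Obs^m$ is the space of \cite[\S3.2.2, \S3.3]{Z}, where our $m$ is called $-m$.

Let $Q_1$ be obtained from $Q$ by replacing $e^{-\rho_i(\beta)}$ with $1-\rho_i(\beta)$. It is a derivation, and on $b(z)=\sum b_nz^{n-1}$ it gives
\[
Q_1b=K\pa c-\sum_i\rho_i\alpha_ia_i .
\]
After changing the sign of some $\psi_i$, this is \eqref{classical} with $\kappa=K$, truncated to the sector $m$ as in \cite{Z}. The difference $Q-Q_1$ has order at least two in $\beta$, so it affects only composite operators. Sometimes it can be removed.

\begin{prop}\label{equal}
Let $T=\C^\times$ and $W=0$. Suppose that, in a polarization adapted to $m$, we have $K=0$ and all $\rho_i$ equal the same $\rho\ne0$. Then $(\Obs^m,Q)\cong(\Obs^m,Q_1)$.
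\end{prop}

\begin{proof}
The series $\nu=\sum_i\alpha_ia_i$ is regular. Hence $Q=Q_\ft+\sum_{n\ge1}\nu_{n-1}g_n$, where $e^{-\rho\beta(z)}=1+\sum g_nz^{-n}$. The assignment $-\rho\beta_n\mapsto g_n$ is a graded automorphism of $\C[\beta_1,\beta_2,\dots]$, since it is the identity modulo decomposables. Its transpose is a linear automorphism of the graded dual $\C[b]$. It commutes with $Q_\ft$ and $\nu$, and conjugates $g_n$ to $-\rho\beta_n$.
\end{proof}

The hypothesis holds in every sector of SQED at $k=0$ with $N_f$ pairs of chirals of charges $\pm1$. It also holds for $U(1)_{-1/2}$ with a chiral, in the sectors $m\le0$ for which \cite[\S4.4]{Z} gives a differential.

\section{Boundary algebras and their modules}\label{sec:bdy}

In this section we describe the two boundary algebras and define Ext. Vertex algebras are super. A module means any weak module, with no finiteness condition. Modules form a Grothendieck category, so there are enough injectives. The arguments apply equally to graded modules, and this is how Ext acquires its gradings.

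We use two standard facts \cite{Li,LL,Roi}. First, a vertex algebra can be presented by generators, bounds on their pole orders, and relations; a module is then a set of mutually local fields obeying the relations. Second, $\Hom_\V(\V,M)$ is the space of vectors in $M$ on which the generating fields are regular.

\subsection{Dirichlet boundary condition}

Let $A=\C[a_{i,l}]_{l\ge0}$ be the commutative vertex algebra of the boundary matter fields. Let $V_\Lambda$ be the lattice vertex algebra of $(\Lambda,K)$ \cite[\S5.4]{Kac}, with currents $B^h(z)=\sum B^h_nz^{-n-1}$, vertex operators $v_m(z)$ and cocycle $\varepsilon$. The Dirichlet algebra $\VD$ is generated by $V_\Lambda$ and $A$, subject to
\begin{equation}\label{rel}
B^h(z)a_i(0)\sim\frac{\rho_i(h)}{z}\,a_i(0),\qquad v_m(z)a_i(0)=O(z^{\rho_i(m)}).
\end{equation}
The $v_m$ are the boundary monopoles. On any module, we write $\hat a_i(z)=\sum_{l\in\Z}\hat a_{i,l}z^l$ for the field of $a_i$.

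\begin{prop}\label{modules}
A $\VD$-module is the same as a super vector space with fields $B^h(z),\hat a_i(z)$ and operators $S_m$ of parity $K(m,m)$, with $S_0=1$, such that
\begin{gather}
[B^h_n,B^{h'}_l]=nK(h,h')\delta_{n+l,0},\qquad [B^h_n,\hat a_i(z)]=\rho_i(h)z^n\hat a_i(z),\qquad[\hat a_i(z),\hat a_j(y)]=0,\label{lie}\\
\begin{gathered}
S_mS_{m'}=\varepsilon(m,m')S_{m+m'},\qquad [B^h_n,S_m]=\delta_{n0}K(h,m)S_m,\\
\hat a_i(z)S_m=\pm(-z)^{\rho_i(m)}S_m\hat a_i(z),
\end{gathered}\label{flow}
\end{gather}
and such that the modes $B_{\ge0}$ integrate to an algebraic action of $T[[z]]$. Here $\pm$ is the Koszul sign, and
\begin{equation}\label{vertex}
v_m(z)=\mathcal E^-(z)\,S_m\,z^{B^m_0}\,\mathcal E^+(z),\qquad \mathcal E^{\pm}(z)=\exp\Big(\mp\sum_{n>0}\frac{B^m_{\pm n}}{n}z^{\mp n}\Big).
\end{equation}
\end{prop}

The proof is in Appendix \ref{app:mod}. Integrability means that the $B^m_0$ are diagonalizable over $\Z$ and the $B_{>0}$ are locally nilpotent.

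Let $\mathcal S$ be the category of algebraic $T[[z]]$-modules equipped with operators $\hat a_{i,l}$, $l<0$, that obey \eqref{lie} and of which almost all kill any given vector.

\begin{prop}\label{ind}
Restriction from $\VD$-modules to $\mathcal S$ has an exact left adjoint $\Ind$, and $\Ind\C\cong\VD$. In particular
\begin{equation}\label{pbw}
\VD=\bigoplus_{m\in\Lambda}\C[B_{<0}]\otimes\C[\hat a_{i,l}]_{l\ge\rho_i(m)}\;v_m .
\end{equation}
\end{prop}

\begin{proof}
Induce $P\in\mathcal S$ to the Lie superalgebra \eqref{lie}. By PBW the result is $P'=\C[B_{<0}]\otimes A\otimes P$. Commuting with $B_n$, $n>0$, turns a factor $B_{<0}$ into a scalar or lowers the index of a mode $\hat a_{i,l}$. Modes with very negative index kill any given vector of $P$. So $P'$ is again smooth and integrable.

Conjugation by $S_m$, as prescribed by \eqref{flow}, is an action of $\Lambda$ on this Lie superalgebra. Hence $\Ind P=\bigoplus_mS_mP'$ satisfies Proposition \ref{modules}. This functor is exact, and is left adjoint to restriction by construction.

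By \eqref{vertex}, all generating fields are regular on a vector exactly when $B_{\ge0}$ and $\hat a_{<0}$ kill it. So $\Ind\C$ and $\VD$ corepresent the same functor. Moving $S_m$ to the right gives \eqref{pbw}.
\end{proof}

The space \eqref{pbw} is the one counted by the Dirichlet half-index of \cite{DGP}. We need two more facts about lattices.

\begin{lemma}\label{lattice}
\textup{(a)} Let $U$ be a unimodular lattice with $V_U\subset\V$. For a $\V$-module $M$, let $M^U$ be the joint kernel of the modes $B_{\ge0}$ of $V_U$. Then $\V\cong V_U\otimes\V^U$, and $M\mapsto M^U$ is an equivalence from $\V$-modules to $\V^U$-modules.

\textup{(b)} Let $L$ be an integral lattice and $\iota:\Lambda\to L$ a linear map. Let $B',S'$ be the operators attached to the graph of $\iota$ in $\Lambda\oplus L$. Then
\[
\VD\otimes V_L=\bigoplus_mS'_m\,\C[B'_{<0}]\otimes(A\otimes V_L).
\]
\end{lemma}

\begin{proof}
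(a) Apply Proposition \ref{modules} with no matter. The Heisenberg algebra of $U$ is nondegenerate and its annihilators are locally nilpotent, so $M$ is a sum of Fock modules. Since $U=U^*$, the $S_m$ permute the $B_0$-eigenspaces simply transitively. Thus $M=V_U\otimes M^U$. Apply this to $\V$ and to its modules.

(b) Filter by the degree in the modes $B_{<0}$ of $\VD$. On the associated graded, $B'_{-n}$ becomes $B_{-n}$. The operator $S'_m$ is $S_m$ times an invertible operator on $V_L$. The claim now follows from Proposition \ref{ind}.
\end{proof}

\subsection{Neumann boundary condition}

Let $L$ be a unimodular lattice. The case $L=\Z^n$ describes $n$ Fermi multiplets $(\Gamma,\widetilde\Gamma)$. Their gauge charges form a linear map $\iota:\Lambda\to L$, and the boundary anomaly cancels when
\begin{equation}\label{anomaly}
K(m,m')+(\iota m,\iota m')=0 .
\end{equation}
The group $T[[z]]$ acts on $A$ through the weights $\rho_i$, and on $V_L$ through the nonnegative modes of the currents of $\iota(\Lambda)$. The Neumann algebra is
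\[
\VN=(A\otimes V_L)^{T[[z]]}.
\]
We call the boundary condition \emph{faithful} if $T$ acts faithfully on $V_L$. Equivalently, $\iota$ embeds $\Lambda$ as a direct summand of $L$.

In \cite{CDG} the invariants are taken with ghosts $\pa^nc$, $n\ge1$. In the faithful case this gives nothing new in cohomology. Indeed, choose currents of $V_L$ dual to $\iota(\Lambda)$. Their negative modes form a Heisenberg algebra with the positive gauge generators. So the ghost complex is the de Rham complex of an affine space with coefficients in $\VN$. As in \cite[\S6.3]{Z}, we take Ext over this ghost-free algebra.

\subsection{Superpotential and the definition of Ext}\label{sec:curved}

Both algebras contain $W(\phi)$ as a central element. If $W\ne0$, the boundary condition is completed by Fermi multiplets with $E$ and $J$ terms such that $\sum_\gamma E_\gamma J^\gamma=W$. In the Neumann case these multiplets lie in $V_L$. In the Dirichlet case they form an extra factor $V_{\Z^n}$, which does not change the module category, by Lemma \ref{lattice}(a).

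The boundary differential is then the zero mode of the gauge invariant element $G=\sum_\gamma(E_\gamma\widetilde\Gamma^\gamma+J^\gamma\Gamma_\gamma)$, and $G_{(0)}^2=W_{(0)}$. Subtracting $G_{(0)}$ from the differential of a dg module leaves an odd module endomorphism $d$ with
\[
d^2=-W_{(0)} .
\]
We call such a pair $(M,d)$ a \emph{curved module}. Thus dg modules are the same as curved modules, whatever $E$ and $J$ are. The vacuum module corresponds to $(\V,0)$.

Every curved module $M$ has a resolution $M\to I^0\to I^1\to\cdots$ by curved modules that are injective as $\V$-modules. (If $f:M\to I$ embeds $M$ in an injective module, then $(f,fd)$ embeds it in the curved module $I\oplus\Pi I$.) Following \cite{PP}, we put
\[
\Ext^\bullet_\V(\V,M)=H^\bullet\Tot\Hom_\V(\V,I^\bullet),
\]
where $\Tot$ is formed with direct sums. For $W=0$ and $d=0$ this is ordinary Ext.

\section{Self-Ext and bulk local operators}\label{sec:ext}

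\subsection{Dirichlet boundary condition}\label{sec:extD}

\begin{theorem}\label{thmD}
For every abelian theory and every polarization,
\[
\Ext^\bullet_{\VD}(\VD,\VD)\cong H^\bullet(\Obs,Q).
\]
\end{theorem}

We compute $\Ext_{\VD}(\VD,M)$ for every curved module $M$. Consider
\[
C(M)=\big(\C[c_n,\alpha_{i,l}]\otimes M\big)^T,\qquad d_0=\sum_{n\ge1}B_n^{c_n}+\delta+\sum_i\oint\alpha_i\hat a_i ,
\]
where $\delta$ is the derivation $\alpha_i\mapsto-\rho_i(c)\alpha_i$. This is the continuous Chevalley--Eilenberg complex of the Lie superalgebra spanned by $B_{\ge0}$ and $\hat a_{<0}$, relative to $\ft$. It is graded by the degree $p$ in $c$ and $\alpha$. The functor $C$ is exact, and $H^0(C(M),d_0)=\Hom_{\VD}(\VD,M)$.

\begin{lemma}\label{acyclic}
If $I$ is an injective $\VD$-module, then $H^p(C(I),d_0)=0$ for $p>0$.
\end{lemma}

This is where the exactness of $\Ind$ is used; see Appendix \ref{app:acyc}. To include the superpotential, define $H_W$ on $C(M)$ by \eqref{HW}, with $\hat\phi_i$ now the field acting on $M$. This operator lowers $p$ by one.

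\begin{lemma}\label{homotopy}
$H_W^2=0$ and $[d_0,H_W]=W_{(0)}$.
\end{lemma}

\begin{proof}
The modes of $\hat\phi_i$, $\eta_i$ and $c$ supercommute and $H_W$ is odd, so $H_W^2=0$.

Put $D=[d_0,-]$ and $\nabla=D-w_i(c)$, acting on fields of weight $w_i$. From the definition of $d_0$,
\[
Dc=0,\qquad D\hat\phi_i=w_i(c)\hat\phi_i,\qquad D\eta_i=(\hat\phi_i+w_i(c)\eta_i)_- .
\]
Hence $\nabla\hat\phi_i=0$ and $\nabla\eta_i=u_i$. Also $\nabla u_i=0$, because $\nabla^2=0$.

The integrand of \eqref{HW} is a $T$-invariant polynomial in $\eta,\hat\phi,u$, so $D$ acts on it as $\nabla$. As in the Chern--Simons transgression formula, we get
\[
DH_W=\int_0^1\!ds\oint\sum_iu_i\,(\pa_iW)(\hat\phi-su)=\oint W(\hat\phi)-\oint W(\hat\phi-u).
\]
The last term vanishes, because $\hat\phi_i-u_i=(\hat\phi_i+w_i(c)\eta_i)_+$ is regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
The operator $d$ anticommutes with $d_0$ and $H_W$. By Lemma \ref{homotopy}, $C_W(M)=(C(M),\,d_0+d+H_W)$ is a complex. For a resolution $M\to I^\bullet$ we have chain maps
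\[
C_W(M)\longrightarrow\Tot C_W(I^\bullet)\longleftarrow\Tot\Hom_{\VD}(\VD,I^\bullet).
\]
The second is a chain map because $H_W$ vanishes in degree $p=0$.

Each cone is a direct sum $\bigoplus_{j\ge-1}Y^j$, whose differential consists of an exact part raising $j$ by one and of terms that do not raise $j$. For the first map, $j$ is the resolution degree, and exactness holds because $C$ is exact. For the second, $j=p$, and exactness is Lemma \ref{acyclic}. Such a complex is acyclic, since the top component of a cocycle can be removed by subtracting a coboundary. Therefore
\[
\Ext^\bullet_{\VD}(\VD,M)=H^\bullet C_W(M).
\]

Now take $M=\VD$, and in \eqref{pbw} rename $B^h_{-n}$ as $b_n^h$. This identifies $C(\VD)$ with $\Obs$. By \eqref{lie}, for $n>0$ the mode $B^h_n$ acts as $nK(h,\beta_n)$ plus the gauge action on the $a_{i,l}$. Moreover,
\[
\hat a_i(z)\,B^h_{-n}=\big(B^h_{-n}-\rho_i(h)z^{-n}\big)\,\hat a_i(z),
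\]
so $\hat a_i(z)$ acts by the formula \eqref{ahat}. Hence $d_0+H_W=Q$.
\end{proof}

\subsection{Neumann boundary condition}

The Neumann algebra contains no boundary monopoles. It nevertheless sees all the bulk ones.

\begin{theorem}\label{thmN}
For a faithful Neumann boundary condition there is a unimodular lattice $U$ and an isomorphism
\begin{equation}\label{morita}
\VD\otimes V_L\cong V_U\otimes\VN
\end{equation}
that fixes $W$. Consequently $\VD$ and $\VN$ have equivalent categories of curved modules, the equivalence preserves the vacuum module, and
\[
\Ext^\bullet_{\VN}(\VN,\VN)\cong H^\bullet(\Obs,Q).
\]
\end{theorem}

\begin{proof}
Let $\Delta\subset\Lambda\oplus L$ be the graph of $\iota$. It is isotropic by \eqref{anomaly}. Since $\iota$ splits and $L=L^*$, there is a map $\sigma:\Lambda^*\to L$ with $(\sigma\lambda,\iota m)=\lambda(m)$. The sublattice $U=\Delta\oplus\sigma(\Lambda^*)$ has Gram matrix $\left(\begin{smallmatrix}0&1\\1&*\end{smallmatrix}\right)$, so it is unimodular. By Lemma \ref{lattice}(a),
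\[
\VD\otimes V_L=V_U\otimes\V'
\]
for the commutant $\V'$ of $V_U$. We must identify $\V'$ with $\VN$.

Let $\mathcal Z\subset\VD\otimes V_L$ be the joint kernel of the modes $B'_{\ge0}$ attached to $\Delta$. We compute it in two ways.

First, $\Delta$ is its own orthogonal in $U$. So the joint kernel in $V_U$ is $V_\Delta$, and $\mathcal Z=V_\Delta\otimes\V'$.

Second, use Lemma \ref{lattice}(b). Since $\Delta$ is isotropic, $B'_{\ge0}$ commutes with $S'_m$ and $B'_{<0}$. On $A\otimes V_L$ it acts by gauge transformations. Hence $\mathcal Z=\bigoplus_mS'_m\C[B'_{<0}]\otimes\VN$. By \eqref{vertex}, the fields of $V_\Delta$ are regular on $\VN$. So $\mathcal Z=V_\Delta\otimes\VN$ as a vertex algebra.

The algebra $V_\Delta$ is even and commutative. Its cocycle is symmetric, hence trivial. So it has an augmentation $V_\Delta\to\C$ that sends the vertex operators to $1$ and the currents to $0$. Dividing $\mathcal Z$ by the ideal generated by the kernel of this map gives $\V'\cong\VN$. The element $W$ is central, so it lies in both $\V'$ and $\VN$ and is fixed.

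This proves \eqref{morita}. Applying Lemma \ref{lattice}(a) to $L$ and to $U$ gives the equivalence. The last claim follows from Theorem \ref{thmD}.
\end{proof}

The augmentation is homogeneous when $v_m$ has the opposite degrees to the vertex operator of $\iota m$ in $V_L$. In particular, monopole number is a boundary fermion charge.

\subsection{Flipping a chiral}\label{sec:flip}

\begin{prop}\label{flip}
Suppose a chiral does not occur in $W$. Then the two complexes $(\Obs^m,Q)$ obtained by labelling it N and D are quasi-isomorphic, for every $m$.
\end{prop}

The proof, in Appendix \ref{app:flip}, uses the boundary flip of \cite{DGP,CDG}. For $W=0$ we may therefore compute each sector in a polarization adapted to it. The character of $\Obs$, when it converges, is then the one computed in \cite{Z}, namely the superconformal index.

\section{Examples}\label{sec:ex}

\subsection{The classical differential is not enough}

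Take $T=\C^\times$, weights $(1,1,-2)$, $k=0$ and $W=0$. Label all chirals N, so that $K=-3$. Three Fermi multiplets of charge $1$ give a faithful Neumann boundary condition.

Let $Y\subset\Obs^0$ be spanned by the operators $f(b)\,\psi_{1,l_1}\psi_{2,l_2}\psi_{3,l_3}$. This is the lowest cohomological degree in its flavor sector, so the cohomology there is the kernel of the differential on $Y$. We give $\psi_{i,l}$ spin $l+1$.

\begin{prop}\label{counter}
The kernel of $Q$ on $Y$ has dimensions $1,3,4,4$ in spins $3,4,5,6$. For the classical differential \eqref{classical}, the kernel has dimension $5$ in spin $6$ if $\kappa=0$, and at most $3$ in spin $5$ if $\kappa\neq0$. So no value of $\kappa$ reproduces the self-Ext.
\end{prop}

\begin{proof}
Let $x_i$ be the operator $\psi_{i,l}\mapsto\psi_{i,l-1}$. The graded dual of $Y$ is the ring $\C[\beta_n,x_1,x_2,x_3]$. Write $e^{-w_i\beta(z)}=1+\sum_ng_{i,n}z^{-n}$.

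In $Q|_Y$, the coefficient of $c_n$ is $nK\beta_n-\sum_iw_ix_i^n$. The coefficient of $\phi_{i,j}$ is multiplication by $\sum_lg_{i,j+l+1}\psi_{i,l}$. The image of its transpose is spanned by the elements $g_{i,j+l+1}x_i^{l'}-g_{i,j+l'+1}x_i^{l}$ times polynomials in the other variables. So the dual of the kernel is the quotient by the ideal generated by
\begin{equation}\label{ideal}
nK\beta_n-\sum_iw_ix_i^n,\qquad g_{i,n+1}-x_ig_{i,n}\qquad(n\ge1).
\end{equation}

Put $t=\beta_1$ and $\xi_i=x_i+w_it/2$. The second family says that $e^{-w_i\beta}=(z-x_i-w_it)/(z-x_i)$. Using $K=-\frac12\sum w_i^2$, the relations become
\[
nw_i\beta_n=(\xi_i+\tfrac12w_it)^n-(\xi_i-\tfrac12w_it)^n,\qquad
\sum_iw_i\big[(\xi_i+\tfrac12w_it)^n+(\xi_i-\tfrac12w_it)^n\big]=0 .
\]
The case $n=1$ lets us write $(\xi_1,\xi_2,\xi_3)=(\xi+y,\xi-y,\xi)$. After eliminating $\beta_2$, the case $n=2$ gives $ty=0$ and $4y^2=3t^2$. These kill every cubic monomial in $t,y$. Eliminating $\beta_n$ and expanding in powers of $\xi$, we see that the relations with $n\ge3$ add nothing. The quotient is $\C[\xi]\otimes\C[t,y]/(ty,\,4y^2-3t^2)$, with Hilbert series $(1+q)^2/(1-q)$.

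For the classical differential, replace $g_{i,n}$ by $-w_i\beta_n$ and $K$ by $\kappa$ in \eqref{ideal}. Then $\beta_n=tx_i^{n-1}$ for every $i$. If $\kappa=0$, the quotient is $\C[\xi,y,t]/(ty,y^2)$, whose cubic part has dimension $5$. If $\kappa\ne0$, put $y_i=x_i-x_3$. Then $\kappa t=y_1+y_2$, $ty_1=ty_2=0$ and $y_1^2+y_2^2=0$. All quadratic monomials in $y_1,y_2$ vanish, so the quadratic part has dimension at most $3$.
\end{proof}

Concretely, $b_1^3\,\psi_{1,0}\psi_{2,0}\psi_{3,0}$ is a classical cocycle at $\kappa=0$. Since $t^3=0$ in the quotient for $Q$, no $Q$-cocycle contains this monomial.

\subsection{The role of faithfulness}

The failure found in \cite[\S6.3.3]{Z} is pure $U(1)_0$ with $L=0$, which is not faithful. Take instead the even unimodular lattice $L$ of signature $(1,1)$, with $\iota(1)$ a primitive null vector. Theorem \ref{thmN} then gives the full bulk algebra $\C[v^{\pm1},b_n,c_n]$, although the theory is not conformal.

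Conversely, take one chiral of charge $2$ labelled N, with $k=-2$, and one Fermi multiplet of charge $2$. Then $\VN$ is the same as for $U(1)_{-1/2}$ with charges $1$. By Corollary \ref{toric} below, its self-Ext is the bulk algebra of a free chiral. But $\Obs^m$ is the sector $2m$ of the charge $1$ theory, so $H^\bullet(\Obs)$ is only the part of even flavor charge. Thus \eqref{conj} fails, although this $\Z_2$ quotient of a free chiral is expected to be conformal. With four Fermi multiplets of charge $1$, Theorem \ref{thmN} applies and \eqref{conj} holds.

\subsection{Bulk algebras and dualities}

We begin with the duality between SQED and the XYZ model \cite{AHISS}.

\begin{cor}\label{xyz}
The complexes $\Obs_{\mathrm{SQED}}$ and $\Obs_{XYZ}$ of \cite[\S4.3, \S4.1]{Z} are quasi-isomorphic, in all spins and charges.
\end{cor}

\begin{proof}
By Propositions \ref{equal} and \ref{flip}, the first complex computes $H^\bullet(\Obs,Q)$ for weights $(1,-1)$ and $k=0$. Label both chirals N and add one Fermi multiplet of charge $1$. This boundary condition is faithful, so the cohomology is $\Ext_{\VN}(\VN,\VN)$.

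Let $\mathfrak g$ be the Lie superalgebra with even generator $X$, odd generators $\psi_Y,\psi_Z$ and only nonzero bracket $[\psi_Y,\psi_Z]=X$. It is proved in \cite{CDG} that the level zero vacuum algebra $V(\mathfrak g)$ is isomorphic to $\VN$, through
\[
X\mapsto\phi_+\phi_-,\qquad\psi_Y\mapsto\Gamma\phi_-,\qquad\psi_Z\mapsto\widetilde\Gamma\phi_+ .
\]
By the last paragraph of Appendix \ref{app:acyc}, the self-Ext of $V(\mathfrak g)$ is $H^\bullet(\mathfrak g[[z]],V(\mathfrak g))$. The complex computing this is $\Obs_{XYZ}$ \cite[\S6.1.2]{Z}.

It remains to match gradings. The fermions $\Gamma,\widetilde\Gamma$ have spin $\frac12$ and axial charge $0$, so $v_m$ has spin $-m^2/2$ and axial charge $0$. Passing to an adapted polarization multiplies $v_m$ by the first $|m|$ modes of one $\psi$ (Appendix \ref{app:flip}). The result has spin $|m|/2$ and axial charge $-|m|$, as in \cite{Z}.
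\end{proof}

Next we treat the toric mirror pairs of Dorey and Tong \cite{DT}.

\begin{cor}\label{toric}
Let $\Lambda\subset\Z^r$ be a direct summand and $\Lambda^\perp$ its orthogonal. Consider the two theories with these cocharacter lattices, with the $r$ coordinate functions as weights, with $W=0$, and with levels $-\frac12(\,,)$ and $+\frac12(\,,)$ respectively. Their bulk complexes are quasi-isomorphic.
\end{cor}

\begin{proof}
In the first theory, label all chirals N and take $L=\Z^r$, with $\iota$ the inclusion. This is anomaly free and faithful. In the second, label all chirals D, so that $K=(\,,)$ on $\Lambda^\perp$. By Theorems \ref{thmD} and \ref{thmN}, it suffices to show that $\VN$ of the first is $\VD$ of the second.

The elements $\chi_i=\phi_i\widetilde\Gamma_i$ are odd and gauge invariant, and have regular products with each other. Together with $V_{\Lambda^\perp}$ they satisfy \eqref{rel} for the second theory. This gives a homomorphism $\VD\to\VN$. For one index $i$, formula \eqref{vertex} gives
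\[
\chi(z_1)\cdots\chi(z_n)|0\rangle\equiv\pm\prod_{j<l}(z_j-z_l)\;\phi(z_1)\cdots\phi(z_n)\,S_{-n}|0\rangle
\]
modulo the image of the negative current modes of $V_L$. Multiplication by the Vandermonde determinant is a bijection from symmetric to antisymmetric polynomials. Hence
\[
A\otimes V_L=\bigoplus_{\lambda\in L}S_\lambda\,\C[B^L_{<0}]\otimes\C[\chi_{i,l}]_{l\ge0}.
\]
The gauge generators kill the last factor. On the others they act by pairing with $\Lambda$. So the invariants are obtained by restricting $\lambda$ and the currents to $\Lambda^\perp$. By Proposition \ref{ind}, this is the basis of $\VD$.
\end{proof}

For $r=1$, the choices $\Lambda=\Z$ and $\Lambda=0$ give the triality between a free chiral and the two theories $U(1)_{\pm1/2}$ with a chiral \cite{DGG}.

\section{Discussion \& Conclusion}

For abelian theories, the self-Ext of the Dirichlet algebra and of every faithful Neumann algebra is the cohomology of one bulk complex. On the Dirichlet side, bulk monopoles come from boundary monopoles. On the Neumann side, the boundary fermions take their place, through the lattice isomorphism \eqref{morita}. This turns isomorphisms of boundary algebras into bulk dualities.

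The bulk complex has to use the full transition function $z^me^{-\beta(z)}$. Its linearization gives the right index, and the right cohomology for SQED, but not the right cohomology in general. We have taken \eqref{Q} as the definition of the quantum differential. It would be interesting to derive it from Feynman diagrams, and to compare it with the tree-level $A_\infty$ description of perturbative operators in \cite{DNP}.

\appendix

\section{Modules for the Dirichlet algebra}\label{app:mod}

In this appendix we prove Proposition \ref{modules}. The argument for integrability follows the treatment of lattice algebras in \cite{DLM}. We include it because $K$ may be odd or degenerate.

Let $M$ be a $\VD$-module. The relations \eqref{lie} restate defining operator products. Fix $m$, and write $B_n=B^m_n$, $e=K(m,m)$ and $Z(z)=\mathcal E^-(z)^{-1}v_m(z)$. From $\pa v_m=B_{-1}v_m$ and $[B_n,v_m(z)]=ez^nv_m(z)$ we get
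\begin{equation}\label{ode}
z\pa_zZ=Z\sum_{n\ge0}B_nz^{-n},\qquad[B_n,Z]=e\,\delta_{n0}Z\quad(n\ge0).
\end{equation}

The map $Z(z):M\to M((z))$ is injective. Indeed, if $v_m(z)x=0$, then locality gives $v_m(z)v_{-m}(y)x=0$. So the field of every product $(v_{-m})_{(n)}v_m$ kills $x$. One of these products is a nonzero multiple of the vacuum, so $x=0$.

Suppose $x\ne0$ is killed by all $B_j$ with $j>n\ge0$. Let $x'z^l$ be the lowest term of $Z(z)x$. Then $x'$ is also killed by these modes. The lowest power of $z$ in \eqref{ode} gives $B_nx'=0$ if $n>0$, and $B_0x'=(l+e)x'$ if $n=0$. By descending induction, every nonzero $V_{\Z m}$-module contains a nonzero vector that is killed by $B_{>0}$ and has integer $B_0$-eigenvalue.

Let $M'\subset M$ be the span of the joint generalized eigenvectors with eigenvalue $0$ for $B_{>0}$ and integer eigenvalue for $B_0$. By \eqref{ode} it is a $V_{\Z m}$-submodule. The quotient $M/M'$ has no vector of the kind just found, so $M'=M$.

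Now $S(z)=Z(z)\mathcal E^+(z)^{-1}$ is defined and injective, and $z\pa_zS=SB_0$. Its coefficients $S^{(l)}$ satisfy $S^{(l)}(B_0-l)=0$. If $x$ has generalized eigenvalue $l$, it follows that $S(z)(B_0-l)x=0$, and so $B_0x=lx$. This proves integrability, and gives \eqref{vertex} for some operator $S_m$. The first two relations in \eqref{flow} then restate the operator products of $V_\Lambda$, as usual \cite{Kac,LL}.

Finally put $\rho=\rho_i(m)$. By \eqref{lie},
\begin{align*}
v_m(z)\hat a_i(y)&=(z-y)^{\rho}\;\mathcal E^-(z)\,S_m\hat a_i(y)\,z^{B_0}\mathcal E^+(z),\\
\hat a_i(y)v_m(z)&=(z-y)^{\rho}(-y)^{-\rho}\;\mathcal E^-(z)\,\hat a_i(y)S_m\,z^{B_0}\mathcal E^+(z),
\end{align*}
expanded in $|z|>|y|$ and $|y|>|z|$ respectively. The operator factors take values in $M[[z,y]][z^{-1},y^{-1}]$, on which $z-y$ is injective. So the two fields are local exactly when the last relation in \eqref{flow} holds, and in that case \eqref{rel} holds.

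Conversely, given the data of the proposition, \eqref{vertex} defines a $V_\Lambda$-module. The last computation then supplies the remaining relations. \qed

\section{Computing some complexes}

\subsection{Acyclicity of injective modules}\label{app:acyc}

We prove Lemma \ref{acyclic}. Since $\Ind$ is exact, $I$ is injective in $\mathcal S$.

The modes $B_{\ge n}$ and $\hat a_{<-n}$ span an ideal. Let $\mathcal S_n\subset\mathcal S$ be the subcategory on which this ideal acts by zero, and let $I_n\subset I$ be its joint kernel. Then $I_n$ is injective in $\mathcal S_n$. The complex $C(I)$ is the union of the subcomplexes $C_n(I_n)$ that use only $c_j$ and $\alpha_{i,l}$ with $j,l<n$. So it suffices to treat these.

Put $T_n=T(\C[z]/z^n)$ and $R=\C[\hat a_{i,l}]_{-n\le l<0}$. Objects of $\mathcal S_n$ are $T_n$-equivariant $R$-modules. Each object $P$ embeds in the coinduced object
\[
\mathcal O(T_n)\otimes\Hom_\C(R,P).
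\]
Here $T_n$ acts by translation, and at the point $g\in T_n$ the algebra $R$ acts through the automorphism $g$. An injective object is a summand of its coinduced object, so we may assume that $I_n$ has this form.

Take cohomology first with respect to $\sum\oint\alpha_i\hat a_i$. Changing the variables $\alpha$ by $g$ removes the twist. The result is
\[
\C[c]\otimes\mathcal O(T_n)\otimes\Ext_R(\C,\Hom_\C(R,P))=\C[c]\otimes\mathcal O(T_n)\otimes P,
\]
concentrated in $\alpha$-degree zero. On $T$-invariants, the remaining differential is the de Rham differential of the affine space $T_n/T$, with coefficients in $P$. Its cohomology lies in degree zero. \qed

The same proof applies to the vacuum algebra $V(\mathfrak g)$ of a finite-dimensional Lie superalgebra. One takes $T$ trivial and $R=U(\mathfrak g[z]/z^n)$, and uses that induction from smooth $\mathfrak g[[z]]$-modules to smooth $\mathfrak g((z))$-modules is exact. This gives $\Ext^\bullet_{V(\mathfrak g)}(V(\mathfrak g),M)=H^\bullet(\mathfrak g[[z]],M)$, computed with continuous cochains.

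\subsection{The flip}\label{app:flip}

We prove Proposition \ref{flip}. Let the chiral be $(\phi,\psi)$, of weight $w$. Let $\VD$ and $\VD'$ be the Dirichlet algebras for the labels N and D, and let $C_W$ and $C'_W$ be the corresponding functors. The levels satisfy $K'=K+w\otimes w$.

Add one Fermi multiplet $V_\Z$, whose creation modes we write as $\Gamma_l,\widetilde\Gamma_l$ for $l\ge0$. There is a homomorphism
\[
\VD'\to\VD\otimes V_\Z
\]
that sends the lattice to the graph of $w$, sends $\psi$ to $\widetilde\Gamma$, and fixes the other matter fields. The element $G=\phi\widetilde\Gamma$ commutes with its image, and $G_{(0)}^2=0$. So $M=(\VD\otimes V_\Z,G_{(0)})$ is a curved $\VD'$-module. We show that both bulk complexes embed quasi-isomorphically in $C'_W(M)$. Write $\phi'$ for the variable $\alpha$ that is paired with $\widetilde\Gamma$.

\emph{The D complex.} By Lemma \ref{lattice}(b), $M=\bigoplus_mS'_m\C[B'_{<0}]\otimes(A\otimes V_\Z)$. Filter $M$ by the total degree in the $\phi_l$ and $\Gamma_l$ in the last factor. The terms of this increasing filtration are curved $\VD'$-submodules, and the lowest is $\VD'$. The operator $G_{(0)}$ commutes with $S'$ and $B'$, and acts on the last factor as $\sum_l\phi_l\,\pa/\pa\Gamma_l$. On the $n$-th graded piece, $\sum_l\Gamma_l\,\pa/\pa\phi_l$ is $\VD'$-linear, because $\Gamma$ and $\phi$ have the same weight. Its commutator with $G_{(0)}$ is $n$. So the pieces with $n>0$ are contractible, and $C'_W(\VD')\to C'_W(M)$ is a quasi-isomorphism.

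\emph{The N complex.} Now filter $C'_W(M)$ by the total degree in the $\phi'_l$ and $\Gamma_l$, using the plain tensor product $M=\VD\otimes V_\Z$. The differential preserves this increasing filtration. On the lowest term $\oint\phi'\widetilde\Gamma$ vanishes, and $G_{(0)}$ acts as $\oint\widetilde\Gamma_+\hat\phi$. So the lowest term is $C_W(\VD)$, with $\widetilde\Gamma_l$ in the role of $\psi_l$. On the $n$-th graded piece, the differential is $\sum_l\phi'_l\,\pa/\pa\Gamma_l$ plus terms that anticommute with $\sum_l\Gamma_l\,\pa/\pa\phi'_l$. Here we use that $\Gamma$ and $\phi'$ have the same weight, and that $W$ does not involve $\phi$. So the pieces with $n>0$ are again contractible.

Both embeddings preserve the monopole charge. \qed

\end{document}
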